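\documentclass{article}
\usepackage{enumerate,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Average Ollivier curvature, average distance and a gap theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"unch proved that the average distance of a graph, multiplied by its betweenness weighted average Ollivier curvature, is at most the average degree, with equality exactly for reflective graphs. We show that every other graph misses this bound by at least $1/(32|V|)$, and that the order $1/|V|$ is optimal. We also add to the inequality an explicit remainder term which tends to one for large graphs of bounded degree. Together, these estimates give a gap in terms of the maximum degree alone, with the optimal exponential rate.
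\end{abstract}

\section{Introduction}

Estimating the size of a network from its minimum Ricci curvature is rarely possible, since a single negatively curved edge makes the estimate void. Averages of the curvature are more robust. M\"unch \cite{M} averaged the Ollivier curvature against the edge betweenness centrality $g$ and proved
\[
\E_g\Ric\cdot\E d\le \E\Deg,
\]
where $\E d$ and $\E\Deg$ are the average distance and the average degree. He also showed that equality characterizes the reflective graphs, a very small class of highly symmetric graphs.

In this paper, we improve the inequality for every graph outside this class. We assume nothing about the degrees or about the curvature of individual edges. Let $c(x,y)$ be the number of neighbors of $x$ which are closer to $y$ than $x$ is. Our main theorem is the following.

\begin{theorem}\label{thm:Main}
Let $G=(V,E)$ be a finite connected graph with $|V|\ge2$ and maximum degree $D$.
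\begin{enumerate}[(a)]
\item If $G$ is not reflective, then
\[
\E_g\Ric\cdot\E d\le\E\Deg-\frac1{32|V|}.
\]
\item For every $G$,
\[
\E_g\Ric\cdot\E d\le\E\Deg-\frac1{|V|^2}\sum_{x\ne y}\left(1-\frac{c(x,y)}{d(x,y)}\right)_+.
\]
\item If $G$ is not reflective, then $\E_g\Ric\cdot\E d\le\E\Deg-2^{-D}/34$.
\end{enumerate}
\end{theorem}

For fixed $D$ and $|V|\to\infty$, the remainder in (b) tends to one, because $c\le D$ and balls of fixed radius have bounded size. So for large graphs of bounded degree, $\E\Deg$ can be replaced by $\E\Deg-1+o(1)$.

We call $\delta:=\E\Deg-\E_g\Ric\cdot\E d$ the deficit of $G$. Parts (a) and (b) are optimal up to absolute constants, and (c) is optimal up to a factor $O(D)$:
\begin{itemize}
\item For every $n\ge7$, the complement of the $n$-cycle has $\delta=\frac1n\left(2-\frac4{n-4}\right)$.
\item Long cycles have $\delta=2$.
\item The $D$-dimensional hypercube with one edge removed has $\delta\le18D2^{-D}$.
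\end{itemize}
We do not determine the best constants. The one in (a) lies between $1/32$ and $2/3$, and the best coefficient of the remainder in (b) lies between $1$ and $2$.

Section~\ref{sec:Setup} contains the notation and the basic transport lemmas. We prove (b) in Section~\ref{sec:Distance}, and (a) and (c) in Section~\ref{sec:Rigidity}. The three examples are computed in Section~\ref{sec:Sharpness}.

\subsection{Related work}

The result we improve is the following.

\begin{theorem}[{\cite[Theorem~1.1]{M} and \cite{Mrefl}}]\label{thm:Munch}
Every finite connected graph satisfies $\delta\ge0$, and $\delta=0$ holds exactly for the reflective graphs. These are the Cartesian products of cocktail party graphs, Johnson graphs, halved cubes, Schl\"afli graphs and Gosset graphs.
\end{theorem}

This extends the average distance bound of \cite{Mrefl}, which, like the discrete Bonnet--Myers theorem \cite{O,LLY}, needs a positive minimum curvature. Diameter bounds under integral curvature conditions are given in \cite{R}. We know of no earlier quantitative version of Theorem~\ref{thm:Munch}.

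The regular graphs attaining the Bonnet--Myers bound were classified in \cite{CKKLMP,K,DKLZ}, and we borrow several ideas from this work. Composing optimal transport maps along a geodesic, as in Lemma~\ref{lem:Lines}, goes back to \cite{CKKLMP}. Lemma~\ref{lem:Loss} and our description of two-balls have counterparts in \cite{K} and \cite[Lemmas~3.1 and~3.3]{DKLZ}, and \cite{DKLZ} also argues by induction over spheres. These papers assume regularity, a pointwise curvature bound and exact equality, so that every geodesic starting at a pole is extremal. A small deficit only says that most geodesics are extremal. The difference matters: in the complement of a long cycle, any two vertices are joined by some extremal geodesic, although the graph is not reflective.

To deal with the exceptional geodesics, we compare $G$ with a graph built from a root system. The connection between root lattices, minuscule weights and the graphs in Theorem~\ref{thm:Munch} is classical, see \cite{TD}, \cite[Chapter~3]{BCN} and \cite{Gr}. We prove the few facts we need.

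\section{Setup and notation}\label{sec:Setup}

Graphs are finite, simple and connected, with $n=|V|\ge2$. We write $d$ for the graph distance, $d_x:=d(x,\cdot)$, and $S_k(x)$, $B_k(x)$ for spheres and closed balls. The Laplacian is $\Delta f(x):=\sum_{y\sim x}(f(y)-f(x))$. For $x\sim y$, a function $f$ is \emph{admissible} if it is $1$-Lipschitz and $f(y)-f(x)=1$. Following \cite{MW}, the Ollivier curvature is
\[
\Ric(x,y):=\min\{\Delta f(x)-\Delta f(y): f\text{ admissible}\}=\Ric(y,x).
\]
Let $P_{xy}$ be the set of geodesics from $x$ to $y$, and $\sigma(x,y):=|P_{xy}|$.

\begin{definition}[Averages]
We put
\[
g(e):=\frac1{n^2}\sum_{x,y}\frac{|\{\gamma\in P_{xy}:e\in\gamma\}|}{\sigma(x,y)},\qquad
\E_g\Ric:=\frac{\sum_e g(e)\Ric(e)}{\sum_e g(e)},
\]
and $\E d:=n^{-2}\sum_{x,y}d(x,y)$, $\E\Deg:=n^{-1}\sum_x\Deg(x)$.
\end{definition}

\begin{definition}[Tight geodesics]
For $\gamma\in P_{xy}$ with reversal $\bar\gamma$, let
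\[
\eps(\gamma):=\Deg(x)-\Delta d_x(y)-\sum_{e\in\gamma}\Ric(e),\qquad \tau(\gamma):=\eps(\gamma)+\eps(\bar\gamma).
\]
We call $\gamma$ \emph{tight} if $\tau(\gamma)=0$. We write $\tau(x,y)$ for the mean of $\tau$ over $P_{xy}$.
\end{definition}

As in \cite{M}, the identities $\sum_eg(e)=\E d$ and $\sum_y\Delta d_x(y)=0$ give
\begin{equation}\label{eq:Deficit}
n^2\delta=\sum_{x,y}\sum_{\gamma\in P_{xy}}\frac{\eps(\gamma)}{\sigma(x,y)}=\frac12\sum_{x,y}\tau(x,y).
\end{equation}

\subsection{Reflective graphs}
For $x\sim y$, let $V_x^y:=\{z:d(x,z)<d(y,z)\}$. A graph is \emph{reflective} \cite{Mrefl} if for every edge $x\sim y$ there is an involutive automorphism $\phi$ with the following properties: it exchanges $x$ and $y$, it fixes all vertices equidistant from $x$ and $y$, and the edges between $V_x^y$ and $V_y^x$ are exactly the pairs $\{z,\phi(z)\}$ with $z\in V_x^y$.

\subsection{Transport plans}
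We use Kantorovich duality in the following form.

\begin{lemma}\label{lem:Plan}
Let $x\sim y$, and put $X:=B_1(x)\setminus B_1(y)$ and $Y:=B_1(y)\setminus B_1(x)$. There is a set $\Pi_{xy}\subseteq(X\cup\{x\})\times(Y\cup\{y\})$ in which every vertex of $X\cup Y$ occurs exactly once, such that for all admissible $f$,
\[
\Delta f(x)-\Delta f(y)-\Ric(x,y)=\sum_{(a,b)\in\Pi_{xy}}\big(d(a,b)-f(b)+f(a)\big).
\]
\end{lemma}

\begin{proof}
Add $|Y|+1$ copies of $x$ to $X$ and $|X|+1$ copies of $y$ to $Y$. Take a bijection between these multisets with minimal total distance, and let $\Pi_{xy}$ consist of its pairs other than $(x,y)$. By Kantorovich duality, some $1$-Lipschitz $f_0$ satisfies $f_0(b)-f_0(a)=d(a,b)$ on all pairs of the bijection. The pair $(x,y)$ is among them, so $f_0$ is admissible. For admissible $f$ with $f(x)=0$,
\begin{equation}\label{eq:Laplace}
\Delta f(x)-\Delta f(y)=|B_1(y)|+\sum_Xf-\sum_Yf.
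\end{equation}
Hence the two sides of the claimed identity differ by a constant. Both have minimum zero, so they agree.
\end{proof}

We fix a plan $\Pi_{xy}$ for every ordered edge. We call $a$ the \emph{source} and $b$ the \emph{target} of a pair $(a,b)$, and $d(a,b)-f(b)+f(a)\ge0$ its \emph{loss} for $f$. For $\gamma\in P_{xy}$, telescoping shows that $\eps(\gamma)$ is the total loss for $d_x$ of the pairs in the plans along $\gamma$, and that $\eps(\bar\gamma)$ is their total loss for $-d_y$. So both are non-negative integers, and $\eps=0$ is inherited by initial segments. Since $\eps(\gamma)-\eps(\bar\gamma)$ depends only on $x$ and $y$, we obtain:
\begin{equation}\label{eq:Parity}
\text{If }\tau(x,y)<1,\text{ then $P_{xy}$ contains a tight geodesic, and }\tau=2\eps\text{ on }P_{xy}.
\end{equation}

\begin{lemma}\label{lem:Loss}
Let $x\sim y$ and $d_z(y)=d_z(x)+1$, and let $(a,b)\in\Pi_{xy}$ have zero loss for $d_z$.
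\begin{enumerate}[(a)]
\item If $d_z(a)=d_z(x)+1$, then $a\sim b$ and $d_z(b)=d_z(y)+1$.
\item If $d_z(b)=d_z(y)-1$, then $a\sim b$ and $d_z(a)=d_z(x)-1$.
\end{enumerate}
Consequently, every geodesic $(z,x,y)$ satisfies
\begin{equation}\label{eq:Flips}
|(S_1(z)\cap S_1(y))\setminus B_1(x)|\le1+\eps(z,x,y).
\end{equation}
\end{lemma}

\begin{proof}
We have $d_z(b)-d_z(a)=d(a,b)\ge1$. Since $a\in B_1(x)$ and $b\in B_1(y)$, this difference is at most one in both cases, which proves (a) and (b). Each vertex counted in \eqref{eq:Flips} is the target of a pair in $\Pi_{xy}$. By (b), this pair has positive loss unless its source is $z$, and $z$ is the source of only one pair.
\end{proof}

\begin{lemma}\label{lem:Lines}
Let $\gamma=(x_0,\dots,x_k)$ be tight, and let $I:=\{z:d(x_0,z)+d(z,x_k)=k\}$. There are bijections $\theta_j:S_1(x_0)\setminus I\to S_1(x_j)\setminus I$, $0\le j\le k$, such that
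\[
f(\theta_ju)-f(u)=d(u,\theta_ju)
\]
for every $1$-Lipschitz $f$ for which all pairs along $\gamma$ have zero loss. In particular, $\theta_j$ preserves $d_{x_0}+d_{x_k}$, and $\theta_k$ maps $S_1(x_0)\cap S_l(x_k)$ onto $S_1(x_k)\cap S_l(x_0)$ for $l=k,k+1$.
\end{lemma}

\begin{proof}
All pairs along $\gamma$ have zero loss for $d_{x_0}$ and for $-d_{x_k}$, so $d_{x_0}+d_{x_k}$ agrees on source and target. As $x_{j-1},x_j\in I$, the plan $\Pi_{x_{j-1}x_j}$, extended by the identity on common neighbors, gives a bijection $S_1(x_{j-1})\setminus I\to S_1(x_j)\setminus I$. Let $\theta_j$ be the composition of the first $j$ of them. Then $f(\theta_ju)-f(u)=\sum_{i=1}^jd(\theta_{i-1}u,\theta_iu)\ge d(u,\theta_ju)$, and the Lipschitz condition gives equality.
\end{proof}

\section{Distance bound}\label{sec:Distance}

The idea for the remainder term is to slide the first edge of a geodesic to every later position. If the geodesic is long, there are not enough geodesics for this to succeed often. Every failure causes a loss in \eqref{eq:Deficit}.

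\begin{proof}[Proof of Theorem~\ref{thm:Main}(b)]
Let $\gamma=(x_0,\dots,x_k)\in P_{xy}$ with $k\ge1$. Put $U(\gamma):=V_{x_0}^{x_1}$ and $W_j:=S_1(x_j)\cap U(\gamma)$ for $1\le j\le k$. Every geodesic from $x_0$ to a vertex of $U(\gamma)$ stays in $U(\gamma)$. Every $a\in W_j$ satisfies $d(x_0,a)=j-1$ and $d(x_1,a)=j$. Hence $W_1=\{x_0\}$, and for $j\ge2$,
\[
W_j\cap B_1(x_{j-1})=\emptyset=W_{j-1}\cap B_1(x_j).
\]
We say that $\gamma$ \emph{passes step} $j\in\{2,\dots,k\}$ if
\begin{enumerate}[(A)]
\item $W_j\ne\emptyset$,
\item every $a\in W_j$ has a neighbor in $W_{j-1}$,
\item for every $a\in W_j$, the pair in $\Pi_{ax_j}$ with target $x_{j-1}$ has zero loss for $d_{x_0}$.
\end{enumerate}

Suppose $\gamma$ passes the steps $2,\dots,j$, where $j\ge1$, and let $a\in W_j$. Put $a_j:=a$, and define $a_{i-1}$ by $(a_{i-1},x_{i-1})\in\Pi_{a_ix_i}$ for $i=j,\dots,2$. By (C) and Lemma~\ref{lem:Loss}(b), we inductively get $a_i\sim a_{i-1}\in W_{i-1}$. Therefore,
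\[
\gamma^{j,a}:=(a_1,\dots,a_j,x_j,\dots,x_k)\in P_{xy}.
\]
The sequence $(a_1,\dots,a_j,x_j)$ determines $(x_0,\dots,x_j)$, since $x_{i-1}$ is the unique target of $a_{i-1}$ in $\Pi_{a_ix_i}$.

Fix $u\sim x$ and consider the geodesics in $P_{xy}$ with $x_1=u$ which pass all steps. Choose one $a\in W_j$ for each of them and each $j$. The map $(\gamma,j)\mapsto\gamma^{j,a}$ is injective, because $j$ is the number of vertices of $\gamma^{j,a}$ in $V_x^u$. So there are at most $\sigma(x,y)/k$ such geodesics. Summing over $u$, we see that the proportion of geodesics in $P_{xy}$ which fail some step is at least $(1-c(x,y)/k)_+$.

A \emph{slot} consists of a geodesic $\gamma'$, one of its edges, and a pair in the plan of that edge. Its loss is the loss of the pair for the distance from the first vertex of $\gamma'$, and its weight is $1/\sigma$ of the endpoints of $\gamma'$. By \eqref{eq:Deficit}, the weighted sum of the losses of all slots is $n^2\delta$. Let $\gamma\in P_{xy}$ fail first at step $j$. We assign to it a slot with positive loss and weight at least $1/\sigma(x,y)$.

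\begin{description}
\item[Case 1:] (A) fails. Put $w_1:=x_0$. Given $w_{i-1}\in W_{i-1}$, let $(w_{i-1},w_i)\in\Pi_{x_{i-1}x_i}$. If this pair has zero loss for $d_{x_1}$, then $w_i\in W_i$ by Lemma~\ref{lem:Loss}(a). As $W_j=\emptyset$, we reach a first pair with positive loss. We assign this slot of $(x_1,\dots,x_k)$, noting that $\sigma(x_1,y)\le\sigma(x,y)$. Following the plans backwards recovers $x_0$ from the slot.

\item[Case 2:] (B) fails for some $a\in W_j$. Then $j\ge3$, as $W_2\subseteq S_1(x_0)$. The pair in $\Pi_{x_{j-1}x_j}$ with target $a$ has positive loss for $d_{x_0}$. Otherwise its source would be a neighbor of $a$ in $W_{j-1}$, by Lemma~\ref{lem:Loss}(b). We assign this slot of $\gamma$.

\item[Case 3:] (A) and (B) hold, and (C) fails for some $a\in W_j$. Take a neighbor $a'\in W_{j-1}$ of $a$, and let $\gamma'$ arise from $\gamma^{j-1,a'}$ by replacing $x_{j-1}$ with $a$. We assign the slot given by $\gamma'$, its $j$-th edge $(a,x_j)$, and the pair with target $x_{j-1}$. This slot determines $j$ and $\gamma^{j-1,a'}$, and hence $\gamma$.
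\end{description}

Within each case, the assignment is injective. Cases 2 and 3 never use the same slot. Indeed, a slot of $\gamma'$ used in Case 2 lies on an edge with index $j\ge3$ and has its target in $U(\gamma')$. In Case 3 with $j\ge3$, the target is reached by a geodesic starting with the first edge of $\gamma'$, so it is not in $U(\gamma')$.

Finally, suppose a slot on an edge $(p,q)$ of a geodesic starting at $z$ is used in Case 1 and in another case. Then its source has distance $d_z(p)+1$ from $z$, and its target has distance $d_z(q)-1=d_z(p)$. So its loss is at least two. Thus the loss of every slot is at least the number of geodesics assigned to it, and
\[
n^2\delta\ge\sum_{x\ne y}\left(1-\frac{c(x,y)}{d(x,y)}\right)_+.\qedhere
\]
\end{proof}

We deduce a bound for the number of vertices.

\begin{lemma}\label{lem:Volume}
If $G$ has maximum degree $D$, then $1\le2^D/n+(2^D+1)\delta$.
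\end{lemma}

\begin{proof}
Choose $o$ with $r:=\sum_{x\ne o}(1-c(x,o)/d(x,o))_+\le n\delta$, and let $r_k$ be the contribution of $S_k:=S_k(o)$ to this sum. Let $ks_k$ be the number of edges between $S_{k-1}$ and $S_k$. For $k\ge1$, we have $|S_k|\le s_k+r_k$ and $ks_k+(k+1)s_{k+1}\le D|S_k|$. Hence,
\[
(k+1)s_{k+1}\le(D-k)s_k+Dr_k.
\]
For $k\ge D$, this gives $s_{k+1}\le r_k$. For $k<D$, we divide by $(k+1)\binom D{k+1}=(D-k)\binom Dk\ge D$ and get $s_{k+1}/\binom D{k+1}\le s_k/\binom Dk+r_k$. As $s_1\le D$, it follows that $s_k\le\binom Dk(1+r)$ for $k\le D$. Summing over $k$ yields $n\le2^D+(2^D+1)r$.
\end{proof}

\section{Rigidity}\label{sec:Rigidity}

The aim of this section is the following reformulation of Theorem~\ref{thm:Main}(a).

\begin{lemma}[Main lemma]\label{lem:Main}
If $\delta<1/(32n)$, then $G$ is reflective.
\end{lemma}

The proof has four parts:
\begin{itemize}
\item Choose a base vertex $o$ by averaging,
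\item Show that the structure around $o$ has no defects at all,
\item Build a reflective graph $H$ from the neighborhood of $o$,
\item Identify $G$ with $H$, sphere by sphere.
\end{itemize}

\subsection{The base vertex}

Given $o\in V$, we write $N:=S_1(o)$, and $C_p:=N\cap S_1(p)$ for $p\in S_2(o)$. For $u,v\in N$, we put
\[
M_u(v)=M(u,v):=2-d(u,v).
\]
A \emph{non-neighbor} of $u\in N$ is a vertex $u'\in N$ with $d(u,u')=2$. A \emph{top} of such a pair is a vertex $p\in S_2(o)$ with $u,u'\in C_p$, and we then call $(p,\{u,u'\})$ a \emph{square} at $o$. The square is \emph{tight} if both $(o,u,p)$ and $(o,u',p)$ are tight. Let
\[
T(o):=\sum_{w\in V}\tau(o,w),\qquad T'(o):=\sum\frac{\tau(u,p,u')}{\sigma(u,u')},
\]
where the second sum runs over the tight squares at $o$.

\begin{lemma}\label{lem:Base}
Some vertex $o$ satisfies $T(o)+T'(o)\le3n\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:Deficit}, $\sum_oT(o)=2n^2\delta$. If $(p,\{u,u'\})$ is a tight square at $o$, then $(o,u')\in\Pi_{up}$ by Lemma~\ref{lem:Loss}(b). So the geodesic $(u,p,u')$ determines $o$, and \eqref{eq:Deficit} gives $\sum_oT'(o)\le n^2\delta$.
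\end{proof}

\subsection{Local structure}

\begin{definition}[Model vertex]
We call $o$ a \emph{model vertex} if all edges at $o$ are tight and every square $(p,\{u,u'\})$ at $o$ satisfies
\begin{equation}\label{eq:Square}
M_u+M_{u'}=3-d_p\quad\text{on }N.
\end{equation}
\end{definition}

If the edge $(o,u)$ is tight, Lemma~\ref{lem:Lines} gives a bijection $\psi_u$ from the non-neighbors of $u$ onto $S_1(u)\cap S_2(o)$ with $\psi_u(u')\sim u'$. So if all edges at $o$ are tight, then every pair of non-neighbors has a top, and every $u\in C_p$ has a non-neighbor in $C_p$, namely $\psi_u^{-1}(p)$. In particular,
\begin{equation}\label{eq:Top}
\text{if $u'$ is the only non-neighbor of $u\in C_p$ in $C_p$, then }p=\psi_u(u').
\end{equation}

\begin{lemma}\label{lem:Square}
Assume that all edges at $o$ are tight. Let $(p,\{u,u'\})$ be a tight square such that $p$ is the only top of $\{u,u'\}$, and all common neighbors of $u,u'$ in $N$ are adjacent to $p$. Then \eqref{eq:Square} holds.
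\end{lemma}

\begin{proof}
The last assumption gives $M_u+M_{u'}\le3-d_p$ on $N$, so it suffices to compare the sums over $N$. Let $t(x,y)$ be the number of triangles containing an edge $x\sim y$, so that $\Delta d_x(y)=\Deg(y)-2-t(x,y)$. The sum of the left side is $t(o,u)+t(o,u')+4$. Tightness of $(o,u,p)$ and of $(o,u)$ gives
\[
\Delta d_p(u)-\Delta d_p(o)=\Ric(u,o)=\Deg(u)-\Delta d_u(o).
\]
Hence the sum of the right side is $\Deg(o)-\Delta d_p(o)=t(o,u)+t(u,p)+4$.

It remains to show $t(u,p)\le t(o,u')$. As in \cite{Mrefl}, we use the test function $\min(d_o,d_{u'})=d_o-1+1_Z$, where $Z:=V\setminus V_{u'}^o$. It is admissible for the edge $(u',p)$, on which $d_o$ attains the curvature. Thus,
\[
|S_1(p)\cap Z|=\Delta1_Z(p)\le\Delta1_Z(u')=1+t(o,u').
\]
Since $p$ is the only top, $Z$ contains $u$ and all common neighbors of $u$ and $p$. This proves the claim.
\end{proof}

\begin{lemma}\label{lem:Local}
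If $T(o)+T'(o)<2/21$, then $o$ is a model vertex.
\end{lemma}

\begin{proof}
By \eqref{eq:Parity}, all edges at $o$ are tight, and $\tau=2\eps$ on geodesics starting at $o$. We call two non-neighbors in $C_p$ an \emph{opposite pair} of $C_p$ if both are adjacent to all other vertices of $C_p$. By \eqref{eq:Flips}, tight squares give opposite pairs. For $u\in C_p$, we call $(u,p)$ a \emph{fault} if
\begin{itemize}
\item $u$ belongs to no opposite pair of $C_p$, or
\item $u$ belongs to an opposite pair of $C_p$ which has $p$ as its only top and violates \eqref{eq:Square}.
\end{itemize}
We call $u\in N$ \emph{good} if it occurs in no fault. If $u$ is good and $u'$ is any non-neighbor, then $\{u,u'\}$ has exactly one top by \eqref{eq:Top}, and \eqref{eq:Square} holds. So we have to show that there are no faults.

\emph{Step 1: Counting faults.} Fix $p\in S_2(o)$ and put $m:=|C_p|$. If $u\in C_p$ lies in no tight square with top $p$, then $u$ equals, or is a non-neighbor of, some $v\in C_p$ with $\eps(o,v,p)\ge1$. By \eqref{eq:Flips}, the number of such $u$ is at most
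\begin{equation}\label{eq:NotTight}
\sum_{v:\,\eps(o,v,p)\ge1}\big(2+\eps(o,v,p)\big)\le\frac32\,m\,\tau(o,p).
\end{equation}
In particular, every $p\in S_2(o)$ is the top of a tight square.

Next, let $(p,\{u,u'\})$ be a tight square, and let $j$ be the number of common neighbors of $u,u'$ in $N\setminus C_p$. These vertices and $o$ lie outside $B_1(p)$. Applying \eqref{eq:Flips} in both directions gives
\begin{equation}\label{eq:Extra}
\tau(u,p,u')\ge2j.
\end{equation}
If $(u,p)$ and $(u',p)$ are faults, then $p$ is the only top, so $\sigma(u,u')=m+j$, and $j\ge1$ by Lemma~\ref{lem:Square}. The square then contributes at least $2j/(m+j)\ge4/(3m)$ to $T'(o)$. Together with \eqref{eq:NotTight}, this shows
\[
\sum_{\text{faults }(u,p)}\frac1{|C_p|}\le\frac32\big(T(o)+T'(o)\big)<\frac17.
\]

Suppose that the number $\nu$ of faults is positive. If $(u,p)$ is a fault, then so is $(u',p)$ for a non-neighbor $u'\in C_p$, and hence $\nu\ge2$. From now on, let $p$ occur in a fault, with $m=|C_p|$ maximal. Then $m>7\nu$. Let $\{z_i,z_i'\}$, $1\le i\le r$, be the opposite pairs of $C_p$ consisting of two good vertices. We have $2r\ge m-2\nu>5\nu$, and therefore $r\ge6$ and $\binom r2>\nu$.

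\emph{Step 2: There is no edge between $C_p$ and $N\setminus C_p$.} Otherwise, some $w\in N$ has $d(w,p)=2$. By \eqref{eq:Square}, $w$ is adjacent to exactly one vertex of each pair $\{z_i,z_i'\}$, say to $z_i$. Let $p_i$ be the top of $\{w,z_i'\}$. For $i<j$, the vertex $z_j$ is adjacent to $w$ and $z_i'$, so $z_j\in C_{p_i}$ by \eqref{eq:Square}. Let $w_{ij}$ be its non-neighbor in $C_{p_i}$. As $z_i'$ and $z_j$ are good, \eqref{eq:Square} gives
\[
M_{w_{ij}}=M_w+M_{z_i'}-M_{z_j}.
\]
Evaluating this, we find $w_{ij}\sim w$, and $w_{ij}\sim z_l$ if and only if $l\notin\{i,j\}$. Also, $M(w_{ij},z_l')=0$ for $l\notin\{i,j\}$. So the $w_{ij}$ are distinct, and for disjoint index pairs,
\[
M(w_{ij},w_{kl})=1+0-1=0.
\]
As $\binom r2>\nu$, one of the $w_{ij}$ is good. Call it $a$, and choose two more, $b$ and $b'$, such that the three index pairs are disjoint. Let $q$ be the top of $\{a,b\}$. Then \eqref{eq:Square} gives $d(q,w)=1$ and $d(q,b')=3$. This contradicts $w\sim b'$.

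\emph{Step 3: Non-neighbors in $C_p$ have no top other than $p$.} Suppose $y,y'\in C_p$ have a top $q\ne p$. Take a tight square $(q,\{v,v'\})$. Each of $v,v'$ is equal or adjacent to one of $y,y'$. By Step 2, we get $v,v'\in C_p$, and then $C_q\subseteq C_p$. The pair $\{v,v'\}$ has two tops, so $v$ and $v'$ are not good. Hence they are adjacent to all $z_i,z_i'$. None of these $2r$ vertices lies in $C_q$, since otherwise $q$ would be a second top of its pair.

By \eqref{eq:Top}, all tops of $\{v,v'\}$ but one give a fault together with $v$. So $v,v'$ have at most $\nu+1$ common neighbors in $S_2(o)$, and by Step 2 at most $m-2$ in $N$. Thus $\sigma(v,v')\le m+\nu$, and \eqref{eq:Extra} yields the contradiction
\[
T'(o)\ge\frac{4r}{m+\nu}\ge\frac{2(m-2\nu)}{m+\nu}>1.
\]

By Step 3 and the injectivity of $\psi_y$, every $y\in C_p$ has exactly one non-neighbor $y'$ in $C_p$. By Step 2,
\[
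M_y+M_{y'}=2\cdot1_{C_p}=M_{z_1}+M_{z_1'}=3-d_p.
\]
So $p$ occurs in no fault, contrary to its choice.
\end{proof}

\subsection{The comparison graph}

Let $o$ be a model vertex. Consider $\R^N$ with the bilinear form given by $M$ and with the coordinate sum $\ell$. Both descend to $\mathcal E:=\R^N/(\ker M\cap\ker\ell)$. The images $\alpha_u$ of the basis vectors satisfy $\ip{\alpha_u}{\alpha_v}=M(u,v)$ and $\ell(\alpha_u)=1$. We put
\[
\Phi:=\{\pm\alpha_u:u\in N\}\cup\{\alpha_u-\alpha_v:u,v\in N,\ u\sim v\}.
\]
Every $\beta\in\Phi$ satisfies $\ip\beta\beta=2$, so $s_\beta\xi:=\xi-\ip\xi\beta\beta$ is an involution preserving the form.

\begin{lemma}\label{lem:Roots}
The set $\Phi$ is invariant under all $s_\beta$, and the form is positive definite on $\mathcal E$.
\end{lemma}

\begin{proof}
Clearly $s_{\alpha_u}\alpha_v\in\Phi$. Let $\beta=\alpha_v-\alpha_w$ with $v\sim w$, and assume that $s_{\alpha_u}$ does not fix $\beta$. Up to the sign of $\beta$, we have $M(u,v)=M(u,w)+1$, and $s_{\alpha_u}\beta=\alpha_v-\alpha_w-\alpha_u$. For $u=v$, this is $-\alpha_w$. Otherwise, $u$ and $w$ are non-neighbors with common neighbor $v$. Let $p$ be a top of $\{u,w\}$. By \eqref{eq:Square}, we have $v\in C_p$, and a non-neighbor $v'\in C_p$ of $v$ satisfies $\alpha_v+\alpha_{v'}=\alpha_u+\alpha_w$. So $s_{\alpha_u}\beta=-\alpha_{v'}$. As $s_{\alpha_u-\alpha_v}=s_{\alpha_v}s_{\alpha_u}s_{\alpha_v}$ for $u\sim v$, the invariance follows.

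Let $A\xi:=\sum_{\beta\in\Phi}\ip\xi\beta\beta$. For $\alpha\in\Phi$, the substitution $\beta\mapsto s_\alpha\beta$ gives $2A\alpha=\sum_\beta\ip\alpha\beta^2\alpha$. So $A$ is diagonalizable with positive eigenvalues. It is symmetric for the form, so its eigenspaces are mutually orthogonal. If $A\xi=a\xi\ne0$, then $a\ip\xi\xi=\sum_\beta\ip\xi\beta^2>0$. Hence the form is positive definite.
\end{proof}

Define $\lambda\in\mathcal E$ by $\ip\lambda\cdot=-\ell$. Let $H$ be the orbit of $\lambda$ under the finite group generated by the $s_\beta$, where two points are adjacent if their difference lies in $\Phi$. For $\xi\in H$ and $\beta\in\Phi$, we have $\ip\xi\beta\in\{-1,0,1\}$, since this holds for $\lambda$. All points of $H$ have the same norm, so $\xi+\beta\in H$ if and only if $\ip\xi\beta=-1$.

\begin{lemma}\label{lem:Model}
The graph $H$ is connected and reflective, with distance $d_H(\xi,\zeta)=\frac12|\xi-\zeta|^2=|\lambda|^2-\ip\xi\zeta$.
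\end{lemma}

\begin{proof}
The last expression changes by at most one along an edge, so it is a lower bound for $d_H$. Write $\zeta-\xi=\beta_1+\dots+\beta_m$ with $\beta_i\in\Phi$ and $m$ minimal. Then $\ip{\beta_i}{\beta_j}\ge0$, as otherwise $\beta_i+\beta_j\in\Phi\cup\{0\}$. Since $\ip{\zeta-\xi}{\beta_i}\le2$, the $\beta_i$ are mutually orthogonal and $\ip\xi{\beta_i}=-1$. So the partial sums give a path of length $m=\frac12|\xi-\zeta|^2$. This proves the distance formula. For every edge $(\xi,\xi+\beta)$, it implies
\begin{equation}\label{eq:Step}
d_H(\xi+\beta,\zeta)=d_H(\xi,\zeta)-\ip\zeta\beta.
\end{equation}
Thus the automorphism $s_\beta$, which exchanges $\xi$ and $\xi+\beta$, fixes all points equidistant from them. An edge from $\{\ip\cdot\beta=-1\}$ to $\{\ip\cdot\beta=1\}$ has a direction $\beta'\in\Phi$ with $\ip{\beta'}\beta=2$, so $\beta'=\beta$. These edges are therefore exactly the pairs $\{\zeta,s_\beta\zeta\}$ with $\ip\zeta\beta=-1$.
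\end{proof}

We need some notation for the spheres of $G$ and $H$. The \emph{level} of a vertex is its distance from $o$ or $\lambda$, respectively. Its \emph{parents} and \emph{children} are its neighbors one level below and above. For $u\in N$, $x\in V$ and $\xi\in H$, let
\[
h_u(x):=d(o,x)-d(u,x),\qquad h_u(\xi):=d_H(\lambda,\xi)-d_H(\lambda+\alpha_u,\xi)=\ip\xi{\alpha_u}.
\]
The function $h_u$ does not decrease from a parent to a child. By \eqref{eq:Step}, the parents of $\xi$ are the points $\xi-\alpha_u$ with $h_u(\xi)=1$, and its children are the points $\xi+\alpha_u$ with $h_u(\xi)=-1$.

A \emph{frame} of $\xi$ is a set $F\subseteq N$ of pairwise non-neighbors with $\xi=\lambda+\sum_{u\in F}\alpha_u$. By the proof of Lemma~\ref{lem:Model}, the geodesics from $\lambda$ to $\xi$ correspond to the ordered frames of $\xi$. For $v\in N$ and for $\zeta\in H$ on the level of $\xi$, every frame $F$ of $\xi$ satisfies
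\begin{equation}\label{eq:Frame}
\sum_{u\in F}M(u,v)=1+h_v(\xi)\le2,\qquad
\sum_{u\in F}\big(1-h_u(\zeta)\big)=\ip{\xi-\zeta}{\xi-\lambda}=d_H(\xi,\zeta).
\end{equation}
The automorphism $\prod_{u\in F}s_{\alpha_u}$ exchanges $\lambda$ and $\xi$. Hence $\xi$ has exactly $|\{v\in N:h_v(\xi)=0\}|$ neighbors on its own level.

\subsection{Identifying the two graphs}

\begin{lemma}\label{lem:Develop}
If $o$ is a model vertex and $\tau(o,x)<2/9$ for all $x\in V$, then $G$ is isomorphic to $H$.
\end{lemma}

\begin{proof}
The map $o\mapsto\lambda$, $u\mapsto\lambda+\alpha_u$ is an isomorphism of the induced balls of radius one. Assume it has been extended to the balls of radius $k\ge1$, and identify these balls. The two meanings of $h_u$ agree there, because a path of length at most $k$ from $u$ to a vertex of the ball stays in the ball. We extend the isomorphism to level $k+1$.

Let $x\in S_{k+1}(o)$, and let $\gamma=(o,\dots,a,w,x)$ be tight, where $a=o$ if $k=1$. We then call $w$ a \emph{tight parent} of $x$. By \eqref{eq:Parity}, the segment from $o$ to $w$ is tight. Let $\theta_j$ be its maps from Lemma~\ref{lem:Lines}. They are defined on $\{v\in N:h_v(w)\le0\}$. The pairs along this segment have zero loss for $d_o$, $-d_w$ and $-d_x$. So $h_v(\theta_jv)=1$, and $\theta_j$ preserves $d_x-d_w$. In particular,
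\begin{equation}\label{eq:Key}
d(x,\theta_kv)=2-h_v(x)+h_v(w).
\end{equation}
The map $\theta_k$ sends $\{v:h_v(w)=-1\}$ onto the children of $w$. Hence there is exactly one $u\in N$ with $h_u(w)=-1$ and $h_u(x)=1$. We call it the \emph{label} of the tight parent $w$.

The vertex $a':=\theta_{k-1}u$ is adjacent to $a$ and satisfies $d_o(a')+d_w(a')=k+2$ and $d_x(a')=d_w(a')-1$. So it is a child of $a$ and a parent of $x$. As $h_u(a)=-1$ and $h_u(a')=1$, we have $a'=a+\alpha_u$. We call $\gamma^*:=(o,\dots,a,a',x)$ the \emph{flip} of $\gamma$. Writing $w=a+\alpha_v$, we have $M(u,v)=0$. If $\gamma^*$ is tight, then $a'$ is a tight parent with label $v$.

\emph{Step 1: There are $\xi\in H$ on level $k+1$, a frame $F$ of $\xi$, and $F_0\subseteq F$ with $|F_0|>1+2k/3$, such that $\xi-\alpha_u$ is a tight parent of $x$ with label $u$ for all $u\in F_0$.}

In the situation above, $a$ is the only common parent of $w$ and $a'$. Indeed, $w-\alpha_y=a'-\alpha_z$ means $\alpha_v-\alpha_u=\alpha_y-\alpha_z$, and pairing with $\alpha_v$ gives $y=v$. By Lemma~\ref{lem:Loss}(b), the pair in $\Pi_{a'x}$ with target $w$ therefore has source $a$ or positive loss for $d_o$. So a geodesic $\gamma^*$ is the flip of at most $1+\eps(\gamma^*)$ tight geodesics. If $\gamma^*$ is not tight, this number is at most $\tau(\gamma^*)$ by \eqref{eq:Parity}. Moreover, the proportion of non-tight geodesics in $P_{ox}$ is at most $\tau(o,x)/2$. Hence the proportion of geodesics which are tight and have a tight flip is at least $1-\frac32\tau(o,x)>\frac23$.

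Partition $P_{ox}$ according to the unordered frame formed by the first $k$ steps. Each class consists of all $k!$ orderings of its frame. In some class, more than two thirds of the geodesics are tight with tight flip. So more than $2k/3$ elements of its frame occur as the $k$-th step of such a geodesic. Let $w$ be the vertex of level $k$ shared by this class, and $u$ its label. We put $\xi:=w+\alpha_u$, and obtain $F$ and $F_0$ by adding $u$ to the frame and to this subset.

We fix such a choice for every $x$ and write $\Xi(x):=\xi$. Note that $|F_0|>|F|/2$, that $F_0=F$ if $k=1$, and that $|F_0|\ge3$ if $k\ge2$.

\emph{Step 2: Every parent $z$ of $x$ is a parent of $\xi$.}
First suppose $z\notin B_1(w)$, where $w=\xi-\alpha_u$ for some $u\in F_0$. By Lemma~\ref{lem:Loss}(b) for $\Pi_{wx}$, the vertices $w$ and $z$ have a common parent $s$. Write $w=s+\alpha_v$ and $z=s+\alpha_y$. Then $M(v,y)=0$, so $h_y(w)=-1$, while $h_y(x)\ge h_y(z)=1$. Thus $y$ is the label $u$, and $z=\xi-\alpha_v$.

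Otherwise, $z$ is equal or adjacent to both $\xi-\alpha_u$ and $\xi-\alpha_v$ for distinct $u,v\in F_0$. If $d_H(z,\xi)=2$, then \eqref{eq:Step} gives $h_u(z)=h_v(z)=-1$, and then $z=\xi-\alpha_u-\alpha_v$. This point has the wrong level. So $d_H(z,\xi)=1$.

\emph{Step 3: For all $v\in N$, we have $h_v(x)\ge h_v(\xi)$, with equality if $k=1$ or $h_v(x)=1$.}
For $k=1$, this is \eqref{eq:Square}. For $k\ge2$, some $u\in F_0$ has $M(u,v)=0$ by \eqref{eq:Frame}, so $h_v(x)\ge h_v(\xi-\alpha_u)=h_v(\xi)$. If $h_v(x)=1$, then $h_v=1$ at some parent of $x$, and Step 2 gives $h_v(\xi)=1$.

\emph{Step 4: $\Xi$ is a bijection between the spheres of radius $k+1$, and $x$ and $\Xi(x)$ have the same parents.}
Let $w$ be any vertex of level $k$, and take a tight geodesic from $o$ to $w$. The children of $w$ in $G$ are the vertices $\theta_kv$ with $h_v(w)=-1$. By Steps 2 and 3, $\Xi(\theta_kv)$ is a child of $w$ in $H$ at which $h_v=1$. Therefore,
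\begin{equation}\label{eq:Child}
\Xi(\theta_kv)=w+\alpha_v.
\end{equation}
So $\Xi$ is onto, and every parent of a point $\xi$ of level $k+1$ is a parent of exactly one vertex in $\Xi^{-1}(\xi)$. It remains to prove injectivity.

Let $\xi=\Xi(x)$, $u\in F_0$ and $w=\xi-\alpha_u$. The parents of $\xi$ adjacent to $w$ are the points $\xi-\alpha_v$ with $v\in K:=\{v\in N:v\sim u,\ h_v(\xi)=1\}$. For $v\in K$, we have $h_v(w)=0$ and $h_v(x)=1$. By \eqref{eq:Key}, the vertices $\theta_kv$, $v\in K$, are $|K|$ distinct parents of $x$ adjacent to $w$. By Step 2, it follows that $\xi-\alpha_v$ is a parent of $x$ for all $v\in K$.

Now let $\Xi(x')=\xi$, with corresponding sets $F_0'\subseteq F'$. By \eqref{eq:Frame}, all row and column sums of $M$ on $F\times F'$ equal two. As $|F_0|>|F'\setminus F_0'|$, there are $u\in F_0$ and $v\in F_0'$ with $M(u,v)>0$. Then $\xi-\alpha_v$ is a parent of both $x$ and $x'$, so $x=x'$.

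\emph{Step 5: $\Xi$ preserves adjacency and non-adjacency on level $k+1$.}
By Lemma~\ref{lem:Lines}, $x$ has $|\{v:h_v(x)=0\}|$ neighbors on its own level. By Step 3, this is at least the corresponding number for $\xi$, with equality if $k=1$. So it suffices to show that $\Xi^{-1}$ preserves adjacency if $k=1$, and that $\Xi$ does if $k\ge2$.

Let $k=1$, and let $\zeta\sim\xi$ have level two. By \eqref{eq:Frame}, $h_u(\zeta)=0$ for some $u\in F=F_0$. By \eqref{eq:Step}, $\zeta$ is a child of $w=\xi-\alpha_u$, so $\zeta=w+\alpha_v$ with $v\sim u$. Then $h_v(w)=-1$ and $h_v(x)=0$. Now \eqref{eq:Key} and \eqref{eq:Child} give $\Xi^{-1}(\zeta)\sim x$.

Let $k\ge2$, let $y\sim x$ have level $k+1$, and put $\zeta:=\Xi(y)\ne\xi$. Take $u\in F_0$ and $w=\xi-\alpha_u$. If $y\not\sim w$, there is a pair $(z,y)\in\Pi_{wx}$ with zero loss for $-d_x$ and $d_o$. Then $d(z,y)=d_x(z)-1\le1$, and $z\in B_1(w)$ is a parent of $y$. In either case, Step 4 gives $d_H(w,\zeta)\le2$. By \eqref{eq:Step}, this means
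\[
1-h_u(\zeta)\ge d_H(\xi,\zeta)-1.
\]
We sum over three elements of $F_0$ and use \eqref{eq:Frame}, obtaining $d_H(\xi,\zeta)\ge3(d_H(\xi,\zeta)-1)$. Thus $\zeta\sim\xi$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of the main lemma]
Lemma~\ref{lem:Base} gives a vertex $o$ with $T(o)+T'(o)<3/32<2/21$. It is a model vertex by Lemma~\ref{lem:Local}, and $\tau(o,x)\le T(o)<2/9$ for all $x$. By Lemmas~\ref{lem:Develop} and~\ref{lem:Model}, $G$ is reflective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}(c)]
By the main lemma, $1/n\le32\delta$. So Lemma~\ref{lem:Volume} gives $1\le(33\cdot2^D+1)\delta\le34\cdot2^D\delta$.
\end{proof}

\section{Sharpness}\label{sec:Sharpness}

We finally compute the examples from the introduction. If the sets $X$ and $Y$ of an edge $x\sim y$ are joined by a perfect matching, then \eqref{eq:Laplace} gives $\Ric(x,y)=|B_1(x)\cap B_1(y)|$, the minimum being attained by $d_x$.

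\paragraph{Complements of cycles.}
Let $n\ge7$ and $V=\mathbb Z/n\mathbb Z$, with $i\sim j$ if $i-j\notin\{0,\pm1\}$. The degree is $n-3$. For the edge $(0,j)$ with $3\le j\le n-3$, the sets $X=\{j\pm1\}$ and $Y=\{\pm1\}$ are matched by translation, so the curvature is $n-4$. For the edge $(0,2)$, we have $X=\{3\}$ and $Y=\{-1\}$ with $3\sim-1$, so the curvature is $n-3$. The geodesics from $0$ to $1$ pass through $j=3,\dots,n-2$. Their total curvature is $2(n-4)+1$ for $j\in\{3,n-2\}$, and $2(n-4)$ otherwise. By symmetry,
\[
n\delta=n(n-3)-\big((n-3)(n-4)+2\big)-2\left(2(n-4)+\frac2{n-4}\right)=2-\frac4{n-4}.
\]
This is positive, so the graph is not reflective by Theorem~\ref{thm:Munch}. Hence for every $n\ge7$, the smallest deficit of a non-reflective graph on $n$ vertices lies between $1/(32n)$ and $2/n$. For $n=7$, we get $n\delta=2/3$.

\paragraph{Cycles.}
A cycle of length $n\ge6$ has curvature zero, so $\delta=2$. The remainder in Theorem~\ref{thm:Main}(b) tends to one as $n\to\infty$. So it cannot be multiplied by a constant larger than two.

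\paragraph{Hypercubes with one edge removed.}
Let $D\ge3$, $n=2^D$, and remove an edge $e_0$ from the $D$-dimensional hypercube. The resulting graph is not regular, hence not reflective, and $\E d\ge D/2$. Exactly $3(D-1)$ edges shared a four-cycle with $e_0$. For each of them, only one pair of the matching between $X$ and $Y$ is affected, and \eqref{eq:Laplace} gives $\Ric\ge0$. All other edges have curvature two.

For every pair of vertices other than the endpoints of $e_0$, at most half of the hypercube geodesics use $e_0$. Every edge of the hypercube has betweenness $1/n$. Hence $g\le2/n+2/n^2\le3/n$ after the removal, and
\[
\delta\le D-2\,\E d+3(D-1)\cdot2\cdot\frac3n\le18D2^{-D}.
\]
So the base $2$ in Theorem~\ref{thm:Main}(c) is optimal.

\end{document}
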